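\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{definition}{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bn}{{\boldsymbol\nu}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\cM}{\mathcal{M}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\title{A positive proportion of large gaps between zeros of the
Riemann zeta-function on the critical line}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We prove, unconditionally, that for all large $T$ the interval $[T,2T]$
contains $\gg T\log T$ gaps of length greater than
$3.25\times\frac{2\pi}{\log T}$ between consecutive zeros of
$t\mapsto\zeta(\frac12+it)$.

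\section{Introduction}

The Riemann zeta-function has about $\frac{T}{2\pi}\log T$ non-trivial zeros
with ordinates in $[T,2T]$, so their mean spacing is about $2\pi/\log T$.
The Riemann Hypothesis (RH) places all of them on the critical line. Let
$\gamma_1\le\gamma_2\le\cdots$ be the positive ordinates of all the zeros, let
$t_1\le t_2\le\cdots$ be those of the zeros on the critical line, and put
\[
\lambda=\limsup_{n\to\infty}\frac{\gamma_{n+1}-\gamma_n}{2\pi/\log\gamma_n},
\qquad
\Lambda=\limsup_{n\to\infty}\frac{t_{n+1}-t_n}{2\pi/\log t_n}.
\]
Then $\Lambda\ge\lambda$, with equality on RH. Montgomery \cite{Mon}
conjectured that $\lambda=\infty$. The random matrix model predicts more:
every fixed multiple of the mean spacing should be exceeded by a positive
proportion of the gaps.

Hall \cite{Hall} combined Wirtinger's inequality with the fourth moment of
$\zeta$ to prove $\Lambda>2.63$. Bredberg \cite{Bre} inserted an amplifier and
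found a gap of $2.766$ mean spacings in $[T,2T]$ for every large $T$. Bui and
Milinovich \cite{BM} used a longer amplifier and reached $\Lambda>3.18$. On RH,
Durkan and Pearce-Crump \cite{DP} have recently shown that $\lambda>3.638$.
None of these results gives a positive proportion of gaps.

The constants known for a positive proportion are much smaller. Selberg
\cite{Sel46} stated that some constant greater than $1$ is admissible for the
gaps $\gamma_{n+1}-\gamma_n$; a proof is in \cite[\S9.26]{Tit}. This was made
explicit by Simoni\v{c}, Trudgian and Turnage-Butterbaugh \cite{STT}, and Zhao
\cite{Zhao} obtained $1+2.36\cdot10^{-6}$. On RH, Wu \cite{Wu} obtained
$1.6989$. Our result is the following.

\begin{theorem}[Main Theorem]\label{main}
There is an absolute constant $c>0$ such that, for all sufficiently large $T$,
\[
\#\Big\{n:\ T\le t_n<t_{n+1}\le2T,\quad
t_{n+1}-t_n>\frac{13}{4}\cdot\frac{2\pi}{\log T}\Big\}\ge c\,T\log T .
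\]
\end{theorem}

\begin{remark}
No hypothesis is assumed. The gaps are longer than those of \cite{Bre} and
\cite{BM}, and their number has the largest possible order of magnitude. On
RH, Theorem \ref{main} replaces Wu's $1.6989$ by $3.25$. The conjecture that
$13/4$ can be replaced by any constant is not proved here.
\end{remark}

We keep Hall's product of two shifted zeta-functions and Bredberg's idea of
amplifying it. As in \cite{BM}, the main arithmetic input is the twisted fourth
moment of Bettin, Bui, Li and Radziwi{\l}{\l} \cite{BBLR}. We make three
changes. First, our amplifier is a sum over fractions $m/n$, arranged so that
the mean values become $4\times4$ Gram determinants, which can be evaluated by
hand. Secondly, a short mollifier removes the effect of the small primes.
Related devices appear in \cite{DP}, under RH: fractions in the treatment of
large gaps, and the removal of small primes followed by H\"older's inequality in
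the treatment of small gaps. Thirdly, H\"older's inequality would here seem to
need a sharp bound for a moment of $\zeta$ beyond the fourth, and none is known
unconditionally. We therefore split off the part of Hall's product in which
both Riemann--Siegel sums are longer than about $T^{1/3}$. The rest does have a
higher moment, and the amplifier is strong enough to pay for the part split
off.

\section{Ingredients of the proof of Theorem \ref{main}}

\subsection{Filters and frames}

Throughout, $e(x)=e^{2\pi ix}$ and
\[
\kappa=\tfrac{13}{4},\qquad L=\log T,\qquad s=\tfrac12+it,\qquad
\ell_n=\frac{\log n}{L}.
\]
Fix a smooth $w\ge0$, supported in $[\frac54,\frac74]$, with integral $1$. For
a function $X$ of $t$ we write
\[
\E X=\frac1T\int X(t)w(t/T)\,dt,\qquad \|X\|_p=(\E|X|^p)^{1/p}.
\]
The variable $t$ is usually suppressed. We view $\zeta$ near $s$ on the scale
of the mean spacing by putting
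\[
z(y)=e(y/2)\,\zeta(s+2\pi iy/L).
\]
Fix a real smooth function $\psi$, supported in $[-1,1]$, with $\psi^{(4)}>0$
on $[0,1)$. For a small fixed $\delta>0$ our mollifier is
\[
M=\sum_{n\ge1}\mu(n)\psi(\ell_n/\delta)n^{-s}.
\]

\begin{definition}
A \emph{filter} $\nu$ is the sum of a Schwartz function on $\R$ and a
distribution of finite support. We write its action as an integral, and set
\[
\hat\nu(k)=\int e(ky)\,d\nu(y),\qquad z[\nu]=\int z(y)\,d\nu(y).
\]
Let $I_+=(\frac38,\frac12)$ and $I_-=(-\frac12,-\frac38)$. We call $\nu$ a
\emph{right edge filter} if $\hat\nu\in C_c^\infty(I_+)$, and a \emph{left edge
filter} if $\hat\nu\in C_c^\infty(I_-)$. In these two cases we put,
respectively,
\[
D[\nu]=\sum_{n\ge1}\hat\nu(\tfrac12-\ell_n)n^{-s},\qquad
D[\nu]=\sum_{n\ge1}\hat\nu(\ell_n-\tfrac12)n^{s-1}.
\]
\end{definition}

Each sum $D[\nu]$ has length $T^a$ for some fixed $a<1/8$. We denote by
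$\tau_x\nu$ the translate of $\nu$ whose transform is $e(kx)\hat\nu(k)$.
Neither translation nor multiplication by $y^j$ enlarges the support of
$\hat\nu$.

\begin{definition}
A \emph{frame} is a quadruple $\bn=(\nu_1,\nu_2,\nu_3,\nu_4)$ of filters, where
$\nu_3$ is a right and $\nu_4$ a left edge filter. For real $x$ let
\[
P_\bn(x)=M^4\det(X_{ij})_{i,j=1}^4,\qquad
X_{ij}=\begin{cases}z[y^{j-1}\tau_x\nu_i],&i=1,2,\\
D[y^{j-1}\tau_x\nu_i],&i=3,4.\end{cases}
\]
On $Q=[-\frac12,\frac12]^4$ define
\[
\Psi_\bn(k)=\det(\hat\nu_i(k_j))_{i,j=1}^4,\qquad \Sigma=k_1+k_2+k_3+k_4 .
\]
The symbol $\int_Q$ means integration against $dk_1\cdots dk_4/24$.
\end{definition}

\subsection{The functions $P$ and $R$}

Choose $\varphi_\pm\in C_c^\infty(I_\pm)$, and choose $\sigma\in C_c^\infty(\R)$
equal to $1$ on a neighbourhood of $[-\frac16,\frac16]$. They will be specified
in Lemma \ref{numer}. Put $\omega=\pi\kappa/2$, and define two frames by their
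transforms:
\[
\hat\ba=(e^{i\omega k},\,e^{-i\omega k},\,\varphi_+,\,\varphi_-),\qquad
\hat\bb=(\sigma e^{i\omega k},\,\sigma e^{-i\omega k},\,\varphi_+,\,\varphi_-).
\]
Let $P=P_\ba$ and $R=P_\bb$. The first two filters in $\ba$ are the unit masses
at $\pm\kappa/4$. Taking a common factor out of each of the first two rows of
the determinant, we find
\begin{equation}\label{factor}
P(x)=z(x+\kappa/4)\,z(x-\kappa/4)\,F(x)
\end{equation}
with a smooth function $F$. Thus $P$ is an amplified and mollified form of
Hall's product, and $R$ is the part that we split off.

\subsection{An application of Wirtinger's inequality}

A norm $\|\cdot\|$ without subscript is the $L^2(\R)$-norm in $x$. Fix a real
$\eta_1\in C_c^\infty(-1,1)$ with $\|\eta_1\|=1$, and put
$\eta(x)=W^{-1/2}\eta_1(x/W)$, where $W$ is a large constant. Let
\[
m(\xi)=\max(\kappa^{-2}-\xi^2,0),\qquad
N(f)=\int m(\xi)|\hat f(\xi)|^2\,d\xi,
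\]
and define
\begin{equation}\label{Ydef}
Y(t)=\kappa^{-2}\|\eta P\|^2-\frac1{4\pi^2}\|(\eta P)'\|^2-N(\eta R).
\end{equation}
Let $\mathcal B$ be the set of $t\in[\frac54T,\frac74T]$ for which $Y(t)>0$.

\begin{lemma}\label{wirt}
If $t\in\mathcal B$, then $[-W-\kappa,W+\kappa]$ contains a closed interval of
length $\kappa$ on which $z$ has no zero. Moreover, for every $t$,
\[
Y(t)\le2\kappa^{-2}\|\eta P\|\,\|\eta(P-R)\|.
\]
\end{lemma}

\begin{proof}
Suppose that there is no such interval. If $[x,x+\kappa/2]\subseteq[-W,W]$, then
$z$ vanishes somewhere in $[x-\kappa/4,x+3\kappa/4]$, so by \eqref{factor} $P$
vanishes somewhere in $[x,x+\kappa/2]$. Hence every component of the set where
$\eta P\ne0$ has length at most $\kappa/2$. Wirtinger's inequality
\cite[Theorem 257]{HLP}, applied to real and imaginary parts, states that
\[
\int_a^b|f|^2\le\Big(\frac{b-a}{\pi}\Big)^2\int_a^b|f'|^2
\qquad\text{if }f\in C^1,\ f(a)=f(b)=0 .
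\]
Summing over the components gives
$\|\eta P\|^2\le(\kappa/2\pi)^2\|(\eta P)'\|^2$, and so $Y(t)\le0$.

For the second claim, Plancherel's theorem gives $Y\le N(\eta P)-N(\eta R)$.
Since $0\le m\le\kappa^{-2}$, we have $N(f)-N(f-g)\le2\kappa^{-2}\|f\|\|g\|$ for
all $f,g\in L^2(\R)$.
\end{proof}

Now apply H\"older's inequality with
$\frac12+\frac{23}{48}+\frac1{48}=1$, and note that
$\|\eta f\|^p\le\int\eta^2|f|^p$ for $p\ge2$.

\begin{corollary}\label{cor}
With $C$ depending only on $w$,
\[
\E Y\le C\Big(\frac{\operatorname{meas}\mathcal B}{T}\Big)^{1/48}
\sup_{|x|\le W}\|P(x)\|_2\ \sup_{|x|\le W}\|P(x)-R(x)\|_{48/23}.
\]
\end{corollary}

\section{From Corollary \ref{cor} to Theorem \ref{main}}

\subsection{The mean values that we need}

The next two theorems are proved in Section \ref{eval}.

\begin{theorem}\label{mean}
There is a constant $C_0>0$, depending only on $\psi$, with the following
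property. Let $\bn,\bn'$ be frames, and let $\delta$ be sufficiently small in
terms of them. Then for $|x|,|x'|\le W$,
\[
\lim_{T\to\infty}\E\big[P_\bn(x)\overline{P_{\bn'}(x')}\big]
=C_0\delta^{-16}\Big(\int_Q\Psi_\bn\overline{\Psi_{\bn'}}\,
e\big((x-x')\Sigma\big)+O_{\bn,\bn',W}(\delta)\Big).
\]
For fixed $\delta$, the mean on the left is bounded uniformly in
$|x|,|x'|\le W$ and large $T$.
\end{theorem}

\begin{theorem}\label{higher}
If $\delta$ is fixed and sufficiently small in terms of $\varphi_\pm$ and
$\sigma$, then $\|P(x)-R(x)\|_{48/23}$ is bounded uniformly in $|x|\le W$ and
large $T$.
\end{theorem}

Theorem \ref{mean} also covers $P'$. Indeed, $P'$ is the sum of the four
functions $P_\bn$ obtained by multiplying one entry of $\hat\ba$ by $2\pi ik$,
and the corresponding $\Psi_\bn$ add up to $2\pi i\Sigma\Psi_\ba$. Also
$N(f)=\iint\hat m(x-x')f(x)\overline{f(x')}\,dx\,dx'$. By \eqref{Ydef} and
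dominated convergence,
\begin{equation}\label{EY}
\lim_{T\to\infty}\E Y=C_0\delta^{-16}\big(\mathcal Y_W+O_W(\delta)\big),
\end{equation}
where
\[
\mathcal Y_W=\int_Q|\Psi_\ba|^2
\Big(\kappa^{-2}-\Sigma^2-\frac{\|\eta_1'\|^2}{4\pi^2W^2}\Big)
-\int_Q|\Psi_\bb|^2\int m(\xi)|\hat\eta(\xi+\Sigma)|^2d\xi .
\]
As $W\to\infty$, the function $|\hat\eta|^2$ is an approximate identity.
Therefore $\mathcal Y_W\to\mathcal Y^+-\mathcal Y^-$, where
\[
\mathcal Y^+=\int_Q|\Psi_\ba|^2(\kappa^{-2}-\Sigma^2),\qquad
\mathcal Y^-=\int_Q|\Psi_\bb|^2m(\Sigma).
\]

\subsection{The inequality for $\kappa=13/4$}

\begin{lemma}\label{numer}
One can choose $\varphi_\pm$ and $\sigma$ so that $\mathcal Y^+>\mathcal Y^-$.
\end{lemma}

\begin{proof}
Both quantities are continuous functions of
$\varphi_+,\varphi_-,\sigma\in L^2[-\frac12,\frac12]$. So it suffices to prove
the inequality when these are the indicator functions of $I_+$, $I_-$ and
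$[-\frac16,\frac16]$.

Here $\omega=13\pi/8$. For $j=0,1,2$ define real numbers $A_j,B_j,U_j,V_j$ by
\[
A_j+iB_j=\int_{3/8}^{1/2}k^je^{i\omega k}dk,\qquad
U_j=\int_{-1/2}^{1/2}h_j\,dk,\qquad V_j=\int_{-1/6}^{1/6}h_j\,dk,
\]
where $h_0=\cos2\omega k$, $h_1=k\sin2\omega k$ and $h_2=k^2\cos2\omega k$.
Integration by parts gives the following values, with errors below $10^{-7}$.
\[
\begin{array}{c|rrrr}
j&A_j&B_j&U_j&V_j\\\hline
0&-0.0756057&0.0968798&-0.1809723&0.1942072\\
1&-0.0337259&0.0418789&-0.0552053&0.0232823\\
2&-0.0151358&0.0182250&-0.0344293&0.0008340
\end{array}
\]

We begin with $\mathcal Y^+$. The functions
\begin{align*}
f_3&=\varphi_++\varphi_-,& f_1&=\cos\omega k-8A_0f_3,\\
f_4&=\varphi_+-\varphi_-,& f_2&=\sin\omega k-8B_0f_4
\end{align*}
are orthogonal in $L^2[-\frac12,\frac12]$, and each is even or odd. Row
operations show that $|\Psi_\ba|=|\det(f_i(k_j))|$. Write
$n_i=\langle f_i,f_i\rangle$. Expanding the determinant, we obtain
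$\int_Q|\Psi_\ba|^2=n_1n_2n_3n_4$ and
$\int_Q|\Psi_\ba|^2\Sigma^2=n_1n_2n_3n_4\,v$, where
\[
v=\sum_i\frac{\langle k^2f_i,f_i\rangle}{n_i}
-2\sum_{i<j}\frac{\langle kf_i,f_j\rangle^2}{n_in_j}.
\]
We have $n_3=n_4=\frac14$, and the terms of $v$ involving only $f_3$ and $f_4$
add up to $\frac{37}{96}-\frac{49}{128}=\frac1{384}$. Further, with errors below
$10^{-6}$,
\begin{align*}
n_1&=\tfrac12(1+U_0)-16A_0^2\approx0.318054,\\
n_2&=\tfrac12(1-U_0)-16B_0^2\approx0.440315,\\
\langle k^2f_1,f_1\rangle&=\tfrac1{24}+\tfrac12U_2-32A_0A_2+\tfrac{37}{12}A_0^2
\approx0.005458,\\
\langle k^2f_2,f_2\rangle&=\tfrac1{24}-\tfrac12U_2-32B_0B_2+\tfrac{37}{12}B_0^2
\approx0.031320,\\
\langle kf_1,f_2\rangle&=\tfrac12U_1-16B_0A_1-16A_0B_1+7A_0B_0\approx0.024063.
\end{align*}
The remaining terms of $v$ are non-positive. Hence
\[
v<0.00261+0.01717+0.07114-0.00826<0.0827 .
\]
Since $n_1n_2>0.14$, it follows that
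\begin{equation}\label{plus}
64\,\mathcal Y^+=4n_1n_2\big(\tfrac{16}{169}-v\big)>0.56\cdot0.01197>0.0067 .
\end{equation}

We turn to $\mathcal Y^-$. The supports of $\sigma,\varphi_+,\varphi_-$ are
disjoint. So, for integrating functions of $\Sigma$, the weight $|\Psi_\bb|^2$ in
$\int_Q$ may be replaced by the measure
\[
\big(1-\cos2\omega(k_1-k_2)\big)\,dk_1\cdots dk_4\quad\text{on}\quad
[-\tfrac16,\tfrac16]^2\times I_+\times I_- .
\]
This gives
\begin{align*}
64\int_Q|\Psi_\bb|^2&=\tfrac19-V_0^2<0.0734,\\
64\int_Q|\Psi_\bb|^2\Sigma^2&=\tfrac1{486}-2V_0V_2-2V_1^2
+\tfrac1{384}\big(\tfrac19-V_0^2\big)>0.00084 .
\end{align*}
On the support of the measure $|\Sigma|\le\frac{11}{24}$. As
$0.45\,(\frac{11}{24})^2<\frac{16}{169}$, we have
$m(\Sigma)\le\frac{16}{169}-0.45\,\Sigma^2$ there. Consequently
\[
64\,\mathcal Y^-<\tfrac{16}{169}\cdot0.0734-0.45\cdot0.00084<0.0066 ,
\]
and comparison with \eqref{plus} proves the lemma.
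\end{proof}

\subsection{Counting the gaps}

Fix $\varphi_\pm$ and $\sigma$ as in Lemma \ref{numer}. Next fix $W$ so large
that $\mathcal Y_W>0$. Finally fix $\delta$ so small that Theorems \ref{mean}
and \ref{higher} apply and the limit \eqref{EY} is positive. Corollary \ref{cor}
then provides $c_1>0$ such that
\begin{equation}\label{meas}
\operatorname{meas}\mathcal B\ge c_1T\qquad\text{for all large }T.
\end{equation}

It remains to exclude the possibility that \eqref{meas} is caused by a few very
long gaps. Selberg \cite{Sel42} proved that, if $\Phi(t)$ is positive and
increases to infinity, then the interval $(t,t+\Phi(t)/\log t)$ contains some
$t_n$ for all $t\in[2,T]$ outside a set of measure $o(T)$. It follows that there
is a constant $H$ such that
\[
\mathcal E_H(T)=\{t\in[T,2T]:\ (t,t+H/L)\text{ contains no }t_n\}
\]
has measure at most $c_1T/4$ for all large $T$. Indeed, otherwise there would be
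numbers $T_j$, with $T_{j+1}>2T_j$, such that
$\operatorname{meas}\mathcal E_j(T_j)>c_1T_j/4$. Any $\Phi$ with
$\Phi(2T_j)\le j$ for all $j$ would then contradict Selberg's theorem.

Put $d=2\pi(W+\kappa)/L$. Remove from $\mathcal B$ all $t$ for which $t+d$ or
$t-d-H/L$ lies in $\mathcal E_H(T)$. A set of measure at least $c_1T/2$ is left.
For each $t$ in it, Lemma \ref{wirt} gives an index $n$ with
\[
t-d-H/L<t_n<t_{n+1}<t+d+H/L,\qquad t_{n+1}-t_n>2\pi\kappa/L .
\]
This gap lies in $[T,2T]$. A given $n$ arises only from a set of $t$ of measure
$O(1/L)$, so there are $\gg TL$ such gaps. This proves Theorem \ref{main}. \qed

\begin{remark}
Two arithmetic restrictions lead to the value $13/4$. The intervals $I_\pm$ have
length $1/8$ because the twisted fourth moment is known for twists of length
less than $T^{1/4}$. The interval $[-\frac16,\frac16]$, and with it the loss
$\mathcal Y^-$, appears because the mean value theorem bounds the sixth moment of
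a Dirichlet polynomial sharply only up to length $T^{1/3}$.
\end{remark}

\section{Evaluation of the mean values}\label{eval}

\subsection{The twisted fourth moment}

For pairs $\alpha=(\alpha_1,\alpha_2)$ and $\beta=(\beta_1,\beta_2)$, let
$\sigma_\alpha(n)=\sum_{n_1n_2=n}n_1^{-\alpha_1}n_2^{-\alpha_2}$ and
\begin{gather*}
B_{\alpha,\beta}(h)=\prod_{p^r\|h}
\frac{\sum_{j\ge0}\sigma_\alpha(p^j)\sigma_\beta(p^{j+r})p^{-j}}
{\sum_{j\ge0}\sigma_\alpha(p^j)\sigma_\beta(p^j)p^{-j}},\\
Z_{\alpha,\beta}(h,k)=\frac{\prod_{i,j}\zeta(1+\alpha_i+\beta_j)}
{\zeta(2+\alpha_1+\alpha_2+\beta_1+\beta_2)}
B_{\alpha,\beta}(h)B_{\beta,\alpha}(k).
\end{gather*}

\begin{theorem}[{\cite[Theorem 1.1]{BBLR}}]\label{bblr}
Let $\Phi$ be a fixed smooth function supported in $[1,2]$. Let
$A=\sum_{n\le T^\vartheta}a_nn^{-s}$ and $B=\sum_{n\le T^\vartheta}b_nn^{s-1}$,
where $a_n,b_n\ll_\varepsilon n^\varepsilon$, and put
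\[
\mathcal T(\alpha,\beta)=\sum_g\sum_{(h,k)=1}\frac{a_{gh}b_{gk}}{ghk}
Z_{\alpha,\beta}(h,k).
\]
Then, for distinct complex numbers $x_1,\dots,x_4\ll1/L$,
\begin{align*}
&\int\zeta(s+x_1)\zeta(s+x_2)\zeta(1-s-x_3)\zeta(1-s-x_4)\,AB\,\Phi(t/T)\,dt\\
&\quad=\sum_J\mathcal T\big((x_j)_{j\in J},(-x_j)_{j\notin J}\big)
\int\Big(\frac t{2\pi}\Big)^{\sum_{j\in J}x_j-x_1-x_2}\Phi(t/T)\,dt\\
&\qquad+O\big(T^{1/2+2\vartheta+\varepsilon}+T^{3/4+\vartheta+\varepsilon}\big),
\end{align*}
where $J$ runs over the six two-element subsets of $\{1,2,3,4\}$.
\end{theorem}

We use this with a fixed $\vartheta<1/4$, so that the error is $o(T)$.

\subsection{Euler products}

We treat the main terms by Fourier inversion, as is usual in sieve theory
(compare \cite{Pol}). Given finitely many shifts $u_i$, each carrying a sign
$\epsilon_i=\pm1$, define $c_u(n)$ by
$\sum c_u(n)n^{-\rho}=\prod_i\zeta(\rho+u_i)^{\epsilon_i}$. Let $v_j$ be further
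shifts, with signs $\epsilon_j'$. In our applications
\begin{equation}\label{bal}
\sum_i\epsilon_i=\sum_j\epsilon_j'=0 .
\end{equation}
A comparison of Euler factors shows that, when all shifts have positive real
part, $\sum_nc_u(n)c_v(n)/n$ equals
\[
\mathcal Z(u;v)=\mathcal H(u,v)\prod_{i,j}\zeta(1+u_i+v_j)^{\epsilon_i\epsilon'_j},
\]
where $\mathcal H$ is an Euler product which is holomorphic and bounded for
$\re u_i,\re v_j\ge-\frac1{10}$. By \eqref{bal}, $\mathcal H(0,0)=1$.

The same function occurs in Theorem \ref{bblr}. Put $a_n=c_u(n)$ and
$b_n=c_v(n)$ in $\mathcal T(\alpha,\beta)$, where the real parts of the $u_i$
and $v_j$ exceed all the $|\alpha_i|$ and $|\beta_j|$. The sum then converges
absolutely, and
\begin{equation}\label{TZ}
\mathcal T(\alpha,\beta)=\mathcal Z(\alpha,u;\beta,v),
\end{equation}
the $\alpha_i$ and $\beta_j$ carrying the sign $+1$. To see this, let
\[
N_p(i,j)=\sum_{\substack{a,b\ge0\\a+i=b+j}}
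\sigma_\alpha(p^a)\sigma_\beta(p^b)p^{-a-i}.
\]
By Ramanujan's identity, $N_p(0,0)$ is the Euler factor of the quotient of
zeta-functions in $Z_{\alpha,\beta}$. The Euler factor of the remaining sum over
$g,h,k$ is
\[
\sum_{i,j\ge0}c_u(p^i)c_v(p^j)\frac{N_p(i,j)}{N_p(0,0)}
=\frac1{N_p(0,0)}\sum_{l\ge0}\frac{c_{(\alpha,u)}(p^l)c_{(\beta,v)}(p^l)}{p^l},
\]
which proves \eqref{TZ}.

For $g\in C_c^\infty(\R)$ and any $c>0$ we have
\begin{equation}\label{inv}
g(\ell_n)=\frac1{2\pi i}\int_{\re u=c}\tilde g(u)n^{-u/L}du,\qquad
\tilde g(u)=\int g(x)e^{ux}dx,
\end{equation}
and $\tilde g$ decays rapidly on vertical lines. We also note that
\begin{equation}\label{zb}
\zeta(1+u/L)^{\pm1}\ll L^{\pm1}(1+|u|)^2\qquad(\re u\ge1).
\end{equation}
This follows from the pole at $1$ if $|u|/L$ is small, and from
$|\zeta(1+u/L)|^{\pm1}\le\zeta(1+1/L)$ otherwise. When \eqref{zb} is applied to
the factors of $\mathcal Z$, the powers of $L$ cancel by \eqref{bal}.

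\subsection{Upper bounds, and the proof of Theorem \ref{higher}}

A \emph{section of exponent $a$} is a sum $S=\sum_ng(\ell_n)n^{-s}$ whose weight
$g$ is smooth and supported in $[-1,a]$. Put
\[
z^*(y)=\overline{z(\bar y)}=e(-y/2)\zeta(1-s-2\pi iy/L).
\]
In this subsection implied constants may depend on $\delta$, and $C$ denotes a
constant which may vary.

\begin{lemma}\label{upper}
{\rm(i)} If $S$ is a section of exponent $a$, and $q$ is a positive integer with
$q(a+\delta)<1$, then $\|SM\|_{2q}\ll1$.

{\rm(ii)} Let $S_1,\dots,S_4$ be sections of exponent $a$, where
$2a+4\delta<1/4$. Put $A=S_1S_2M^4$, $B=\overline{S_3S_4M^4}$ and
\[
\mathcal I(y_1,\dots,y_4)=\E\big[z(y_1)z(y_2)z^*(y_3)z^*(y_4)AB\big].
\]
On each compact subset of $\mathbb C^4$, $\mathcal I$ is bounded as
$T\to\infty$. For $|\im y|\le1$ and $|\im y_j|\le1$ we have
\begin{gather}
\E\big[|z(y)|^4|A|^2\big]\ll(1+|y|)^C,\label{four}\\
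\mathcal I(y_1,\dots,y_4)\ll\prod_j(1+|y_j|)^C.\label{poly}
\end{gather}
The implied constants grow at most polynomially with the suprema of a fixed
number of derivatives of the weights.
\end{lemma}

\begin{proof}
(i) Write $(SM)^q=\sum_{n\le T}d_nn^{-s}$. The mean value theorem for Dirichlet
polynomials gives $\E|SM|^{2q}\ll\sum|d_n|^2/n$. Apply \eqref{inv}, with $c=1$,
to each weight, including the weight $\psi(\cdot/\delta)$ of $M$. The sum
becomes an integral of $\mathcal Z(u/L;v/L)$ against a rapidly decaying
function, with $q$ signs $+1$ and $q$ signs $-1$ on each side. By \eqref{zb} it
is bounded.

(ii) Fix $r\ge1$, and suppose first that $|y_j|=jr$ for $1\le j\le4$. Apply
Theorem \ref{bblr} with $x_j=2\pi iy_j/L$. Then apply \eqref{inv} with $c=30r$
to each weight, and use \eqref{TZ}. In each of the six terms there are four
signs $+1$ and four signs $-1$ on each side. The four factors
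$\zeta(1+x_i-x_j)$ are $O(L)$ because $|y_i-y_j|\ge1$, and \eqref{zb} applies to
all other factors. So $\mathcal I\ll_r1$ on this torus, and by the maximum
principle also for $|y_j|\le r$. The argument allows arbitrary smooth weights in
the sections and in $M$, with the stated dependence on them, and any $\Phi$ in
place of $w$.

This proves \eqref{four} for $\re y=0$. For $|y|\le T^{1/2}$, take
$t+2\pi\re y/L$ as the new variable of integration. Each weight $g(x)$ is
replaced by $g(x)e(x\re y)$, and the translate of $w$ is majorised by a fixed
$\Phi$. So \eqref{four} holds in this range. For $|y|>T^{1/2}$ it follows from
the trivial bounds $z(y)\ll T+|y|$ and $A\ll T$. The same estimate holds with
$B$ in place of $A$, and H\"older's inequality gives \eqref{poly}.
\end{proof}

\begin{lemma}\label{sixth}
Let the filter $\nu$ be a measure, and suppose that $\hat\nu(k)=0$ for
$|k|\le\frac16+2\varepsilon$, where $0<2\delta<\varepsilon<\frac1{10}$. Then
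$\|z[\nu]M\|_6\ll1$. The bound depends on $\nu$ only through $\varepsilon$ and
an upper bound for $\int(1+|y|)^Cd|\nu|(y)$.
\end{lemma}

\begin{proof}
Write $\zeta(s)=\chi(s)\zeta(1-s)$, and put $X=\sqrt{t/2\pi}$ and
$\theta=L^{-1}\log(t/2\pi T)$, so that $\theta\ll1/L$. The approximate
functional equation \cite[Chapter 4]{Tit} and Stirling's formula give, for real
$|y|\le T^{1/10}$,
\[
z(y)=\sum_{n\le X}\frac{e(y(\frac12-\ell_n))}{n^s}
+\chi(s)\sum_{n\le X}\frac{e(y(\ell_n-\frac12-\theta))}{n^{1-s}}+O(T^{-1/4}).
\]
Integrate against $\nu$. Larger $|y|$ are negligible by rapid decay, so
\[
z[\nu]=\sum_{n\le X}\frac{\hat\nu(\frac12-\ell_n)}{n^s}
+\chi(s)\sum_{n\le X}\frac{\hat\nu(\ell_n-\frac12-\theta)}{n^{1-s}}+O(T^{-1/4}).
\]
For large $T$ all terms with $\ell_n\ge\frac13-\varepsilon$ vanish. We may
therefore replace the condition $n\le X$ by a factor $g(\ell_n)$, where $g$ is
real and smooth, equals $1$ on $[0,\frac13-\varepsilon]$, and is supported in
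$[-1,\frac13-\frac\varepsilon2]$. Writing $\hat\nu$ as an integral again and
using $|\chi(s)|=1$, we get
\[
|z[\nu]|\le2\int|S_y|\,d|\nu|(y)+O(T^{-1/4}),\qquad
S_y=\sum_ng(\ell_n)e(-y\ell_n)n^{-s}.
\]
Lemma \ref{upper}(i) with $q=3$ gives $\|S_yM\|_6\ll(1+|y|)^C$. Since
$M\ll T^{\delta/2}$, Minkowski's inequality finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{higher}]
Write $\ba=(a_1,a_2,a_3,a_4)$ and $\bb=(b_1,b_2,a_3,a_4)$. By multilinearity,
\[
P-R=P_{(a_1-b_1,\,a_2,\,a_3,\,a_4)}+P_{(b_1,\,a_2-b_2,\,a_3,\,a_4)}.
\]
The transforms of $a_1-b_1$ and $a_2-b_2$ vanish on a neighbourhood of
$[-\frac16,\frac16]$. On expanding the determinants, $P(x)-R(x)$ becomes a sum
of $48$ terms $\pm z[\nu]z[\nu']DD'M^4$. Here $\nu$ and $\nu'$ are measures,
$\nu'$ satisfies the hypothesis of Lemma \ref{sixth}, and $D,\overline{D'}$ are
sections of a fixed exponent less than $1/8$. The modulus of such a term is
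\[
\big(|z[\nu]|\,|DD'M^4|^{1/2}\big)\cdot|z[\nu']M|\cdot|DM|^{1/2}\cdot|D'M|^{1/2}.
\]
The first factor has bounded $4$-norm, by \eqref{four} and Minkowski's
inequality. The second has bounded $6$-norm, by Lemma \ref{sixth}. The last two
have bounded $32$-norms, by Lemma \ref{upper}(i) with $q=8$. These bounds are
uniform for $|x|\le W$. As
$\frac14+\frac16+\frac1{32}+\frac1{32}=\frac{23}{48}$, the theorem follows from
H\"older's inequality.
\end{proof}

\subsection{A determinant identity}

For a four-element subset $J$ of $\{1,\dots,8\}$, let
\[
\cM_J(y_1,\dots,y_8)=
\frac{e\big(\frac12\sum_{a\in J}y_a-\frac12\sum_{b\notin J}y_b\big)}
{\prod_{a\in J,\,b\notin J}2\pi i(y_a-y_b)} .
\]
Let $\cM$ be the sum of all seventy $\cM_J$; it is symmetric in the eight
variables. Put $\Delta(y)=\prod_{i<j}(y_j-y_i)$ for $y\in\mathbb C^4$, and
$K(x)=\sin(\pi x)/(\pi x)$. The following identity links two known expressions
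for averages of characteristic polynomials of random matrices (see
\cite{BH,CFKRS,SF}). We include a proof.

\begin{lemma}\label{det}
For $y,y'\in\mathbb C^4$,
\[
(2\pi)^{12}\Delta(y)\Delta(y')\cM(y,y')=\det\big(K(y_i-y_j')\big)_{i,j=1}^4 .
\]
The function $\cM$ is entire, and it is bounded when the imaginary parts of its
variables are bounded.
\end{lemma}

\begin{proof}
Insert $K(x)=(e(x/2)-e(-x/2))/(2\pi ix)$ and expand the determinant. Collect the
terms in which the second exponential is chosen exactly in a set $I$ of rows and
a set $I'$ of columns. They carry the exponential of $\cM_J$, where $J$ consists
of the variables $y_i$ with $i\notin I$ and $y_j'$ with $j\in I'$. Both sides
are alternating in $y$ and in $y'$, so it is enough to compare coefficients when
$I=I'=\{1,\dots,r\}$. On the right the coefficient is
\[
(2\pi i)^{-4}(-1)^r\det\Big(\frac1{y_i-y_j'}\Big)_{i,j\le r}
\det\Big(\frac1{y_i-y_j'}\Big)_{i,j>r}.
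\]
On the left it is
\[
\frac{(2\pi i)^{-4}\prod_{i<j}(y_j-y_i)(y_i'-y_j')}
{\prod_{i\le r<j}(y_j-y_i)(y_i'-y_j')\,\prod_{i,j\le r}(y_j'-y_i)\,
\prod_{i,j>r}(y_i-y_j')}.
\]
These agree by Cauchy's determinant formula. It follows that $(2\pi)^{12}\cM$ is
a determinant of divided differences of $K$. Each of these is a constant times
an average of a derivative of $K$, which proves the last assertion.
\end{proof}

\subsection{Proof of Theorem \ref{mean}}

Let $\nu_5,\nu_6$ be right edge filters and $\nu_7,\nu_8$ left edge filters. For
small $\delta$, Lemma \ref{upper}(ii) applies to
\[
A=D[\nu_5]D[\nu_6]M^4,\qquad B=D[\nu_7]D[\nu_8]\overline M^{\,4}.
\]
We first find the limit of the corresponding function $\mathcal I$.

\medskip\noindent\emph{The six main terms.}
Fix $r\ge1$, and let $|y_j|=jr$ for $j\le4$. The functions
$\nu_j(y)=\int\hat\nu_j(k)e(-ky)\,dk$, $5\le j\le8$, are entire and decay
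rapidly on horizontal lines. Hence
\begin{align*}
\hat\nu_j(\tfrac12-\ell_n)&=\int_{\im y=-jr}\nu_j(y)e(y/2)n^{-2\pi iy/L}dy
&&(j=5,6),\\
\hat\nu_j(\ell_n-\tfrac12)&=\int_{\im y=jr}\nu_j(y)e(-y/2)n^{2\pi iy/L}dy
&&(j=7,8).
\end{align*}
For the mollifiers we use $\psi(\ell_n/\delta)=\int n^{-u/(\delta L)}d\Omega(u)$,
where $d\Omega(u)=\tilde\psi(u)\,du/(2\pi i)$ on the line $\re u=30r$.

Insert these formulae in Theorem \ref{bblr}, with $x_j=2\pi iy_j/L$, and use
\eqref{TZ}. By \eqref{zb} we may let $T\to\infty$ under the integral signs.
There $\mathcal H\to1$, $\zeta(1+u/L)\sim L/u$ and $(t/2\pi)^{x_j}\to e(y_j)$.
We obtain
\begin{equation}\label{limit}
\lim_{T\to\infty}\mathcal I=\delta^{-16}\int
\sum_{\substack{5,6\in J\\7,8\notin J}}\cM_J(y)\,\mathcal R_J(\delta y)
\prod_{j=5}^8\nu_j(y_j)\,dy_j,
\end{equation}
where $\mathcal R_J$ is the polynomial
\[
\mathcal R_J(y)=\int
\frac{\prod_{l=1}^4\big\{\prod_{b\notin J}(u_l-2\pi iy_b)
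\prod_{a\in J}(v_l+2\pi iy_a)\big\}}{\prod_{l,n=1}^4(u_l+v_n)}
\prod_{l=1}^4d\Omega(u_l)\,d\Omega(v_l).
\]
Its constant term $c_0$ does not depend on $J$. Writing
$1/(u_l+v_n)=\int_0^\infty e^{-(u_l+v_n)\xi_{ln}}d\xi_{ln}$, we find
\[
c_0=\int_{[0,\infty)^{16}}\prod_l\psi^{(4)}\Big(\sum_n\xi_{ln}\Big)
\prod_n\psi^{(4)}\Big(\sum_l\xi_{ln}\Big)\,d\xi>0 .
\]

Since $r$ is arbitrary and $\mathcal I$ is bounded on each torus, Cauchy's
formula shows that
\begin{equation}\label{G}
\mathcal I\longrightarrow\delta^{-16}\sum_{l=0}^{32}\delta^lG_l(y_1,\dots,y_4)
\end{equation}
locally uniformly on $\mathbb C^4$, where the $G_l$ are entire and independent
of $\delta$. Apply \eqref{poly} for $33$ fixed small values of $\delta$ and
interpolate. This shows that each $G_l$ also satisfies \eqref{poly}.

\medskip\noindent\emph{Completing the sum over $J$.}
We claim that
\begin{equation}\label{G0}
G_0=c_0\int_{\R^4}\cM(y_1,\dots,y_8)\prod_{j=5}^8\nu_j(y_j)\,dy_j .
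\end{equation}
Both sides are entire, so it is enough to check this on the torus. On the
contours in \eqref{limit}, all differences $y_a-y_b$ have modulus at least $1$.

Suppose that $J$ does not contain both $5$ and $6$. Move $y_5$ and $y_6$ down
together by a distance $X$, keeping their difference fixed. No pole of $\cM_J$ is
crossed, and the exponential in $\cM_J$ does not grow. On the other hand
$\nu_5(y_5)\nu_6(y_6)$ decays exponentially in $X$, because $\hat\nu_5$ and
$\hat\nu_6$ are supported in $k>3/8$. So the integral of $\cM_J$ is zero. If $J$
contains $7$ or $8$, we reach the same conclusion by moving $y_7$ and $y_8$ up.

The six terms in $G_0$ may therefore be replaced by all seventy. By Lemma
\ref{det} the contours can then be moved to the real axis, and \eqref{G0}
follows.

\medskip\noindent\emph{Conclusion.}
Let $\nu_1,\dots,\nu_4$ be any filters. In view of \eqref{poly}, we may
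integrate \eqref{G} against them. With $z^*[\nu]=\int z^*d\nu$ this gives
\begin{multline}\label{eight}
\lim_{T\to\infty}\E\Big[z[\nu_1]z[\nu_2]z^*[\nu_3]z^*[\nu_4]\,|M|^8
\prod_{j=5}^8D[\nu_j]\Big]\\
=c_0\delta^{-16}\Big(\int\cM\,d\nu_1\cdots d\nu_8+O(\delta)\Big).
\end{multline}
Now expand the two determinants in $P_\bn(x)\overline{P_{\bn'}(x')}$. We have
$\overline{z[\nu]}=z^*[\bar\nu]$ and $\overline{D[\nu]}=D[\bar\nu]$, and
conjugation exchanges right and left edge filters. So every term has the form
treated in \eqref{eight}. For $|x|,|x'|\le W$ the weights of the sections have
fixed supports and bounded derivatives. The bound \eqref{poly} is thus uniform in
$x,x'$, both for $\mathcal I$ and for the $G_l$. This gives the uniformity
claimed in the theorem.

Since $\cM$ is symmetric, the powers of the variables combine into two
Vandermonde determinants. The sum of the integrals in \eqref{eight} is therefore
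\[
\int\Delta(y)\Delta(y')\cM(y,y')\prod_{i=1}^4d(\tau_x\nu_i)(y_i)\,
d(\overline{\tau_{x'}\nu_i'})(y_i'),
\]
where $\nu_i,\nu_i'$ now denote the entries of $\bn,\bn'$. Use Lemma \ref{det}
and $K(y)=\int_{-1/2}^{1/2}e(ky)\,dk$. The integral becomes $(2\pi)^{-12}$ times
\[
\det\Big(\int_{-1/2}^{1/2}\hat\nu_i(k)\overline{\hat\nu_j'(k)}\,
e\big((x-x')k\big)\,dk\Big)_{i,j}
=\int_Q\Psi_\bn\overline{\Psi_{\bn'}}\,e\big((x-x')\Sigma\big),
\]
the last equality following on expanding $\Psi_\bn$ and $\Psi_{\bn'}$. This
proves Theorem \ref{mean} with $C_0=(2\pi)^{-12}c_0$. \qed

\end{document}
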